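# A ONE-STEP PROOF THAT THE GUROV-RESHETNYAK CONDITION CHARACTERIZES $A_\infty$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Both halves of the Korenovskyy-Lerner-Stokolos theorem on the conditions $GR(\varepsilon)$ and $A_\infty$ are obtained, with the original constants, by integrating one pointwise inequality. Their rearrangement estimate is also proved, with a smaller constant and without the Besicovitch covering theorem.

Fix a cube $Q_0\subset\mathbb R^n$ and an absolutely continuous positive measure $\mu$ with $0<\mu(Q_0)<\infty$. Cubes are half-open, with sides parallel to the axes. For a cube $Q\subset Q_0$ with $\mu(Q)>0$, write

$$f_{Q,\mu}=\frac1{\mu(Q)}\int_Q f\,d\mu,\qquad \Omega_\mu(f;Q)=\frac1{\mu(Q)}\int_Q|f-f_{Q,\mu}|\,d\mu .$$

Everywhere below $f$ is nonnegative and $\mu$-integrable on $Q_0$, and cubes of measure zero are disregarded.

**Definition 1.** Let $0<\varepsilon<2$. The Gurov-Reshetnyak class $GR_\mu(\varepsilon)$ consists of those $f$ for which
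$$\Omega_\mu(f;Q)\le\varepsilon f_{Q,\mu}\qquad\text{for all cubes }Q\subset Q_0 .$$

Gurov and Reshetnyak [5] showed, for Lebesgue measure and small $\varepsilon$, that such functions are integrable to a power greater than one. Korenovskii [7] reached all $\varepsilon<2$ on the line. The general case was settled by Korenovskyy, Lerner and Stokolos [8], who compared $GR_\mu(\varepsilon)$ with the following class.

**Definition 2.** The Muckenhoupt class $A_\infty(\mu)$ consists of those $f$ for which, with some $0<\alpha,\beta<1$,
$$\mu\{x\in Q:f(x)>\beta f_{Q,\mu}\}>\alpha\mu(Q)\qquad\text{for all cubes }Q\subset Q_0 .$$

The proof in [8] is the simplest earlier one known to us. It has a separate chain of estimates for each direction: one compares an infimum with an average over a sublevel set, and the other splits an integral by the size of $f$ and recombines the pieces. Myyryläinen [10, Theorems 2.2 and 2.5] follows the same plan for weak versions of the two conditions.

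That proof is already short, and we keep its basic idea, which is to measure the oscillation by the part of $f$ below its mean. The simplification is that the two directions are the two sides of a single pointwise inequality, so that one integration replaces both chains.

**Theorem 1** ([8]). *Let $Q$ be a cube with $f_{Q,\mu}>0$.*

(i) *If $0<\varepsilon<\lambda<2$ and $\Omega_\mu(f;Q)\le\varepsilon f_{Q,\mu}$, then*
$$\mu\{x\in Q:f(x)>(1-\varepsilon/\lambda)f_{Q,\mu}\}\ge(1-\lambda/2)\mu(Q).$$

(ii) *If $0<\alpha,\beta<1$ and $\mu\{x\in Q:f(x)>\beta f_{Q,\mu}\}>\alpha\mu(Q)$, then*
$$\Omega_\mu(f;Q)\le2(1-\alpha\beta)f_{Q,\mu}.$$

*Proof.* Normalize so that $\mu(Q)=f_{Q,\mu}=1$. For $0<\beta<1$ and $E=\{x\in Q:f(x)>\beta\}$,
$$2(1-\beta)(1-\chi_E)\le|1-f|+(1-f)\le2(1-\beta\chi_E),$$
since the middle term lies in $[0,2-2\beta]$ on $E$ and in $[2-2\beta,2]$ off $E$. Integrate over $Q$:
$$2(1-\beta)\bigl(1-\mu(E)\bigr)\le\Omega_\mu(f;Q)\le2\bigl(1-\beta\mu(E)\bigr).\tag{1}$$
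The left inequality with $\beta=1-\varepsilon/\lambda$ gives (i), and the right one gives (ii). $\square$

**Remark 1.** The assumption $f_{Q,\mu}>0$ is tacit in [8]. When $f_{Q,\mu}=0$, the conclusion of (i) and the hypothesis of (ii) are both false.

**Remark 2.** Neither side of (1) can be improved. Take any $E\subset Q$ with $0<\mu(E)<1$. The lower bound is attained when $f=\beta$ off $E$ and $f$ is constant on $E$. The upper bound is approached, as $\eta\to0$, when $f=0$ off $E$ and $f=\beta+\eta$ on $E$, apart from a subset of measure $\eta$ where $f$ equals a large constant. In both examples the constant is fixed by $f_{Q,\mu}=1$.

**Corollary** ([8]). *Apart from the function vanishing $\mu$-a.e. on $Q_0$, the classes $A_\infty(\mu)$ and $\bigcup_{0<\varepsilon<2}GR_\mu(\varepsilon)$ coincide.*

Here and below, to *expand* a cube to a larger one containing it means to move the endpoints of its sides linearly to their new positions. This gives an increasing family of cubes, along which the integral of any $\mu$-integrable function varies continuously.

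*Proof.* By Theorem 1, it suffices to check that a nonzero $f\in GR_\mu(\varepsilon)$ cannot vanish a.e. on a cube $Q$ of positive measure. If it does, expand $Q$ to $Q_0$, and let $R$ be the last cube on which $f=0$ a.e. For fixed $\lambda\in(\varepsilon,2)$ and every later cube $R'$, part (i) gives $\mu(R'\setminus R)\ge(1-\lambda/2)\mu(Q)$. This fails as $R'$ shrinks to $R$. $\square$

The equivalence is now completely proved. The rest of the note concerns the second result of [8], a rearrangement estimate leading to the reverse Hölder inequality
$$\Bigl(\frac1{\mu(Q)}\int_Qf^p\,d\mu\Bigr)^{1/p}\le c\,f_{Q,\mu}\qquad(Q\subset Q_0)\tag{2}$$
with $p$ of order $1/\varepsilon$ as $\varepsilon\to0$. This order is the best possible (see [2, 4]). In [8] the estimate is derived from Theorem 1 and a lemma of Mateu, Mattila, Nicolau and Orobitg [9], which rests on the Besicovitch covering theorem. We replace the use of Theorem 1 by an absorption argument, and prove the lemma directly.

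The counting in this proof is a dyadic variant of the familiar orthant argument for centered cubes (see [6, Chapter 1]). A different dyadic substitute for Besicovitch coverings was given by Conde [3].

**Covering Lemma** (cf. [9]). *Let $0<\rho<1$, and let $E\subset Q_0$ be measurable with $\mu(E)\le\rho\mu(Q_0)$. Then $\mu$-almost all of $E$ is covered by at most countably many cubes $Q_i\subset Q_0$ such that*
$$\mu(Q_i\cap E)=\rho\mu(Q_i)>0,\qquad\sum_i\chi_{Q_i}\le B(n).$$
*One may take $B(n)=3^n$.*

*Proof.* Consider the maximal dyadic subcubes $P$ of $Q_0$ with $\mu(P\cap E)>\rho\mu(P)$. They cover $\mu$-almost all of $E$, by Lebesgue's differentiation theorem applied to $w$ and $w\chi_E$, where $w$ is the density of $\mu$. None of them is $Q_0$. Expanding $P$ to its dyadic parent, we meet a cube $R(P)$ with $\mu(R(P)\cap E)=\rho\mu(R(P))>0$.

Go through the cubes $P$ in order of non-increasing size, and keep a cube unless it lies in $R(P)$ for some $P$ kept earlier. Let $\{Q_i\}$ consist of the cubes $R(P)$ with $P$ kept. Only the overlap remains to be estimated.

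Fix $x$. For each kept $P$ with $x\in R(P)$, record for $k=1,\dots,n$ whether $x_k$ lies to the left of, in, or to the right of the $k$-th side of $P$. There are $3^n$ possible records, so it suffices to show that none occurs twice.

Suppose that $P$ and a later $P'$ have the same record, and let $I,I'$ be their $k$-th sides, so that $|I'|\le|I|$. The dyadic parents of $I$ and $I'$ both contain $x_k$, so $I'$ lies in the parent of $I$. If $x_k\in I\cap I'$, then $I'\subset I$. If $x_k$ is to the left of both, then $I$ is the right half of its parent, and $I'$ lies between $x_k$ and the right endpoint of $I$. The third case is symmetric. In every case $I'$ lies in the convex hull of $I\cup\{x_k\}$, and hence in the $k$-th side of $R(P)$. Thus $P'\subset R(P)$, and $P'$ would not have been kept. $\square$

Let $f^*_\mu$ be the non-increasing function on $(0,\mu(Q_0))$ equimeasurable with $f$ on $(Q_0,\mu)$, taken left-continuous. Let $f^{**}_\mu(t)$ be its average over $(0,t)$.

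**Theorem 2.** *Let $f\in GR_\mu(\varepsilon)$ and $0<\rho<1-\varepsilon/2$, and let $B(n)$ be any constant for which the Covering Lemma holds. Then, for $0<t\le\rho\mu(Q_0)$,*
$$f^{**}_\mu(t)\le(1+K)f^*_\mu(t),\qquad K=\frac{B(n)\,\varepsilon}{\rho\,(2-2\rho-\varepsilon)}.\tag{3}$$

**Remark 3.** In [8, Theorem 2] the place of $K$ is taken by $\frac{B(n)\varepsilon}{\rho}\cdot\frac{\lambda+\rho}{\lambda-\varepsilon}$, where $\varepsilon<\lambda<2-2\rho$. This quantity decreases in $\lambda$ and equals $(2-\rho)K>K$ at $\lambda=2-2\rho$. Hence (3) contains that theorem.

**Remark 4.** The passage from (3) to (2) is Muckenhoupt's argument [11, Lemma 4]. Put $T=\rho\mu(Q_0)$. By (3), the function $t^{-1/(1+K)}\int_0^tf^*_\mu$ is non-decreasing on $(0,T]$. Therefore
$$f^*_\mu(t)\le\rho^{-1}f_{Q_0,\mu}\max(1,T/t)^{K/(1+K)}\qquad(0<t<\mu(Q_0)).$$
The same holds with any subcube in place of $Q_0$, and integration gives (2) for $1<p<1+1/K$. With $\rho=(2-\varepsilon)/4$ and $B(n)=3^n$, the range is
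$$1<p<1+\frac{(2-\varepsilon)^2}{8\cdot3^n\,\varepsilon}.$$

*Proof of Theorem 2.* As in [8], whose scheme goes back to [1], put $s=f^*_\mu(t)$ and $E=\{x\in Q_0:f(x)>s\}$. Since $\mu(E)\le t$, the Covering Lemma applies. For each of its cubes set
$$X_i=\frac1{\mu(Q_i)}\int_{Q_i\cap E}(f-s)\,d\mu<\infty,$$
so that $f_{Q_i,\mu}\le s+X_i$. The positive part of $f-f_{Q_i,\mu}$ has mean $\frac12\Omega_\mu(f;Q_i)$ over $Q_i$. Hence
$$X_i\le\tfrac12\Omega_\mu(f;Q_i)+\rho\,(f_{Q_i,\mu}-s)\le\tfrac\varepsilon2(s+X_i)+\rho X_i,$$
that is, $X_i\le\varepsilon s/(2-2\rho-\varepsilon)$. Also $\rho\sum_i\mu(Q_i)=\sum_i\mu(Q_i\cap E)\le B(n)t$. By equimeasurability,
$$t\bigl(f^{**}_\mu(t)-s\bigr)=\int_E(f-s)\,d\mu\le\sum_iX_i\,\mu(Q_i)\le Kts,$$
which is (3). $\square$
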